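# Sharp conditions for adiabaticity in a Gaussian cavity mode with quantized atomic motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-level atom with quantized center-of-mass motion is scattered by a Gaussian cavity mode whose peak coupling exceeds the detuning. We prove a bound on the distance between the exact and the adiabatic wave packet. It holds for all times and all packet shapes, including energies at the upper threshold and at the top of the barrier. We then show that, at strong coupling, the non-adiabatic transition probability equals the resonant emission probability times an elementary factor. The error vanishes uniformly, from ultracold to fast atoms. This gives a necessary and sufficient condition for adiabaticity that is stable under changes of the coupling. The small detuning regime proposed by Larson and Stenholm exists, but it has a lower edge, which rises with the photon number.

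## I. Introduction

An atom crossing a cavity is called adiabatic if it stays on the dressed potential on which it entered. Larson and Stenholm [1] studied this question with quantized atomic motion. From an approximate local criterion and wave packet simulations, they concluded that a Gaussian mode is adiabatic also when the detuning is much smaller than the coupling, and that a stronger coupling then helps. They gave no error bound. They also noticed that their adiabaticity parameter has peaks in the wings of the mode, which grow and move outwards as the detuning decreases.

More is known when the atom is given a prescribed classical trajectory. Hyperbolic secant and exponential pulses are exactly solvable [2,3], and strong pulses have been described by joining solvable edges [4]. For the Gaussian pulse, Vasilev and Vitanov obtained approximate transition probabilities and an adiabatic condition with logarithmic power broadening [5,6]. These theories contain no reflection and no thresholds.

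With quantized motion the system is the mazer. It separates into scalar problems on resonance [7]. Off resonance it has been solved for a rectangular mode [8], while the Gaussian mode has been treated numerically [9]. A single exponential edge is solvable by generalized hypergeometric functions [10,11]. Rigorous Born–Oppenheimer estimates take the potential to be fixed, and concern finite times [12], non-trapping energies [13], or energies above the levels [14]. They are therefore not uniform in the limit considered here.

In this paper we treat the Gaussian mode at every energy for which both internal levels are open. Section II defines the model and section III states the two results, an all-time error bound and a uniform formula for the transition probability. To our knowledge both are new. Section IV derives estimates for the stationary states, and the results are proved in sections V and VI. Section VII extracts the necessary and sufficient condition and compares it with the semiclassical one.

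## II. The model and its adiabatic frame

With $\hbar=1$ and $n$ excitations, the Hamiltonian of Ref. [1] is

$$H=\frac{p^2}{2m}+\frac{\Delta}{2}\sigma_3+G(x)\sigma_1,\qquad G(x)=G_0e^{-x^2/2a^2},\tag{1}$$

where $G_0\propto\sqrt n$. Conjugation by $\sigma_1$ reverses the detuning, so we take $\Delta\ge0$. For energies $E>\Delta/2$ we define the asymptotic momenta and the mean velocity by

$$p_\pm=\sqrt{2m(E\mp\Delta/2)},\qquad v=\frac{p_++p_-}{2m}.\tag{2}$$

Then $p_--p_+=\Delta/v$.

The adiabatic frame has the basis $(\cos\theta,\sin\theta)$, $(-\sin\theta,\cos\theta)$, with $\tan2\theta=2G/\Delta$. In this frame the adiabatic evolution is generated by

$$H_{ad}=\frac{p^2}{2m}+\sqrt{\Delta^2/4+G^2}\,\sigma_3 .\tag{3}$$

Let $P$ be the probability that an atom arriving from one side in one bare level leaves, in either direction, in the other level. For $\Delta>0$ the bare and adiabatic levels agree far from the cavity, so $H_{ad}$ predicts $P=0$. Let $P_0$ be the same probability at $\Delta=0$, with $m,a,G_0,v$ unchanged. It is determined by the two scalar potentials $\pm G$ [7].

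## III. Criteria for adiabaticity

**Result 1.** *Let $0<\Delta\le G_0$. Let $\psi(t)$ and $\psi_{ad}(t)$ be the exact and the adiabatic state, written in the same frame, with the same normalized incoming packet at $t\to-\infty$. Suppose that the energies in the packet satisfy $E>\Delta/2$ and $v\le v_0$. Then, with an absolute constant $C$,*

$$\sup_t\|\psi(t)-\psi_{ad}(t)\|^2\le C\sqrt{\mathcal A},\qquad \mathcal A=\frac{v_0\sqrt{2\ln(2G_0/\Delta)}}{a\Delta}.\tag{4}$$

In particular, the fidelity $F=\langle\psi_{ad}|\psi\rangle$ used in Ref. [1] obeys $1-|F(t)|\le C\sqrt{\mathcal A}$ at all times.

For the second result we measure the coupling against the three other energy scales:

$$N=\frac{G_0}{\Delta+v/a+1/(ma^2)},\qquad \kappa=\frac{\sqrt{2\ln N}}{a}.\tag{5}$$

**Result 2.** *As $N\to\infty$, uniformly in $m,a,\Delta$ and $E>\Delta/2$,*

$$P=D\,P_0+o(1),\qquad D=1-\frac{\tanh^2(\pi\Delta/2\kappa v)}{\tanh^2(\pi mv/\kappa)}.\tag{6}$$

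*If $mv/\kappa$ stays in a compact subset of $(0,\infty)$, then also*

$$P_0=\sinh^2\!\frac{\pi mv}{\kappa}\;\frac{\cosh(2\pi mv/\kappa)+\sin^2\Theta}{\cosh^2(2\pi mv/\kappa)-\sin^2\Theta}+o(1),\qquad\Theta=2a\sqrt{2\pi mG_0}.\tag{7}$$

No relation between $E$ and the barrier height is assumed in (4) or (6).

## IV. Estimates for the stationary states

### A. Scaled variables

For a number $L\ge1$ put $\kappa_*=\sqrt L/a$ and $y=L+\kappa_*x$, and measure energy in units of $\kappa_*^2/2m$. The stationary equation becomes

$$-\Psi''+(\delta\sigma_3+g\sigma_1)\Psi=\epsilon\Psi,\qquad g=\gamma h,\quad h=e^{y-y^2/2L},\tag{8}$$

with $\gamma=2ma^2G_0e^{-L/2}/L$. The scaled momenta are $k_\pm=k\mp d$, where

$$k=\frac{mv}{\kappa_*},\qquad d=\frac{\Delta}{2\kappa_*v}<k,\qquad\delta=2kd,\qquad\epsilon=k^2+d^2 .$$

We also write $s=1+k$.

By parity it suffices to work on $y\le L$ with $\Psi'(L)=0$ or with $\Psi(L)=0$. Solutions that obey the chosen condition will be called regular. Each parity has a unitary $2\times2$ scattering matrix $S$. The reflection and transmission amplitudes are the half sum and half difference of these matrices. Hence $P$ is the mean of the two values of $\mathcal P=|S_{-+}|^2$.

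Let $u,w$ be the upper and lower adiabatic components, and put $W=\sqrt{\delta^2+g^2}$ and $\tau=\theta'=\delta g'/2W^2$. Then

$$\begin{aligned}u''&=(W-\epsilon)u+f_u,& f_u&=2\tau w'+\tau'w+\tau^2u,\\ w''&=-(W+\epsilon)w+f_w,& f_w&=-2\tau u'-\tau'u+\tau^2w.\end{aligned}\tag{9}$$

Since $\tau(L)=0$, the boundary conditions keep their form. We use two choices of $L$, each with its own range $Y_0\le y\le L$.

*Case 1:* $\gamma=\delta$, that is, $L=2\ln(2G_0/\Delta)$. Here $d$ exceeds a large absolute constant, and $Y_0=-\infty$.

*Case 2:* $\gamma=s$. Here $d\le d_0$ for some fixed $d_0$, the number $Y_0>0$ is large depending only on $d_0$, and $L\ge Y_0+1$.

The positive constants $c,C$ are absolute in Case 1 and may depend on $d_0$ in Case 2.

Put $\rho=\min(h,1/h)\le e^{-|y|/2}$ and $q=\sqrt{\epsilon+W}$. Differentiation, with $h'=(1-y/L)h$, gives in both cases

$$\begin{gathered}|\tau|+|\tau'|\le C\rho^{15/16},\qquad cs\le q\le Cs\rho^{-1/2},\\ |q'|\le Cq,\qquad q^{-1/2}|(q^{-1/2})''|\le C\rho^{1/2}.\end{gathered}\tag{10}$$

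Powers of $1+|y|$ have been absorbed into a small power of $\rho$. For the second line one uses $|W'|+|W''|\le Cq^2$ and $q^2\ge h$ when $y\ge0$, and $|W'|+|W''|\le C\rho q^2$ when $y<0$.

### B. The upper branch

We need a bound that survives at turning points and at the barrier top. Take a real regular solution and put $Q=W-\epsilon$. Since $Q$ increases, one point $y_t\in[Y_0,L]$ separates the region $Q<0$ from the region $Q>0$. Either region may be empty. Define

$$A=\sqrt{u'^2+\max(-Q,0)\,u^2},\qquad M=2A(Y_0)+2\int_{Y_0}^L|f_u|\,dy<\infty .$$

For $y<y_t$ we have $AA'=u'f_u-Q'u^2/2$, so $A'\le|f_u|$.

For $y>y_t$ we use the argument behind Kato's inequality. Multiply the equation by $u/\sqrt{u^2+\eta^2}$, integrate by parts and let $\eta\to0$. The boundary term at $L$ vanishes, and

$$\int_{y_t}^LQ|u|\le|u'(y_t)|+\int_{y_t}^L|f_u|.$$

The two estimates together give

$$A\le M,\qquad\int_{y_t}^LQ|u|\le M,\qquad\int_{y_t}^L|u''|\le M.\tag{11}$$

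Suppose that an interval $I'$ of length $\ell$ satisfies $\ell\int_{I'}|Q|\ge2$. If $|u|>M\ell$ on all of $I'$, then (11) gives $-Q<\ell^{-2}$ and $\int_{I'}\max(Q,0)<1/\ell$, which is a contradiction. Since $|u'|\le M$, it follows that $|u|\le2M\ell$ on $I'$.

Now let $I=[j,j+1]\subset[Y_0,L]$, with $j$ real. On $I$,

$$W'=\frac{g^2}{W}\Big(1-\frac yL\Big)\ge\Lambda_j(j+1-y),\qquad\Lambda_j=\frac{g(j)^2}{(1+|j|)W(j)}.$$

Hence $|Q(y)|\ge\Lambda_j(y-y_0)^2/2$, where $y_0$ minimizes $|Q|$ on $I$. A subinterval $I'$ of length $\ell$ that contains $y$ therefore has

$$\ell\int_{I'}|Q|\ge c\Lambda_j\ell^2\big[\ell^2+(y-y_0)^2\big].$$

We may take $\ell=C\min(\Lambda_j^{-1/4},\Lambda_j^{-1/2}/|y-y_0|)$, provided that $\Lambda_j$ exceeds a constant $\Lambda_*$ which ensures $\ell\le1$. Thus

$$\sup_I|u|\le CM\Lambda_j^{-1/4},\qquad\int_Iu^2\le CM^2\Lambda_j^{-3/4}.\tag{12}$$

The proviso holds throughout Case 2, and for $j\ge0$ in Case 1. Where it fails in Case 1, we integrate $|u'|\le M$ from $y=0$ and find $|u|\le CM(1+|j|)$. So (12) holds there with an extra factor $(1+|j|)^2$. In particular,

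$$|u|\le CM\delta^{-1/4}\rho^{-5/8}\qquad\text{(Case 1)}.\tag{13}$$

### C. The coupled system

On the lower branch we use the Liouville transformation $z=q^{1/2}w$, which gives

$$(z'/q)'+qz=q^{-1/2}\big[f_w-(q^{-1/2})''z\big].$$

With $R=\sqrt{z^2+(z'/q)^2}$ and (10), we obtain

$$R'\le q^{-1/2}|f_w|+C\rho^{1/2}R,\qquad|w|\le q^{-1/2}R,\qquad|w'|\le Cq^{1/2}R.\tag{14}$$

Let $\nu=s^{-1/2}A(Y_0)+R(Y_0)$. We claim that every real regular solution satisfies

$$M\le C\sqrt s\,\nu,\qquad R\le C\nu.\tag{15}$$

To prove this, put $r=(|\tau'|+\tau^2)|u|+|\tau u'|\,1_{y>y_t}$. We first show that $\int r\le\eta M$ with $\eta$ small. In Case 2 we have $|u|+|u'|\le CM$, so we may take $\eta=Ce^{-Y_0/4}$. In Case 1, integration by parts together with (11) and (13) gives

$$\int_{y_t}^L\rho u'^2=-\rho uu'\big|_{y_t}-\int_{y_t}^L(\rho'uu'+\rho uu'')\le CM^2\delta^{-1/4}.$$

By (13) and the Cauchy–Schwarz inequality we may take $\eta=C\delta^{-1/8}$. This is small because $\delta\ge2d^2$.

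Now let $T(y)=A(\min(y,y_t))+\sqrt s\,R(y)$. Equations (9), (10) and (14) show that $|f_u|$, $|f_w|$ and $T'$ are each at most $C\rho^{1/2}T+Cr$. Gronwall's inequality and the definition of $M$ give

$$\sup T+M\le C(\sqrt s\,\nu+\eta M),$$

with $C$ independent of $Y_0$. Absorbing the last term proves (15).

The estimates of this section also hold for the eigenfunctions of $H_{ad}$, for which $f_u=f_w=0$.

## V. Adiabatic following at all times

We prove Result 1 in the scaling of Case 1. Here $d\ge1/(2\mathcal A)$, and we may assume that $\mathcal A$ is small, since otherwise (4) is trivial. We work in one parity sector. Write $\psi=(u,w)^T$, $J=i\sigma_2$ and $\Pi=\psi'-\tau J\psi$.

### A. A weighted bound

Consider a stationary state with incoming wave $k_\pm^{-1/2}e^{ik_\pm y}$ in one channel. By unitarity of $S$, its real and imaginary parts have $\nu\le C$. We claim that

$$\int_{-\infty}^L\Big(k^2\rho^{7/4}|u|^2+k^2\rho^{1/8}|w|^2+\rho^{15/16}|\Pi|^2\Big)dy\le Ck\sqrt d.\tag{16}$$

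Equations (13)–(15) give $k^2|w|^2\le Ck$ and $|\Pi|^2\le Ck\rho^{-1/2}$. Where $W\le\epsilon/2$, Eq. (11) gives $k^2|u|^2\le Ck$. These contributions to (16) are $O(k)$.

It remains to treat $u$ on unit intervals $I=[j,j+1]$ that contain a point with $W>\epsilon/2$. For these,

$$k\le Cd\max(1,h(j)),\qquad\Lambda_j\ge\frac{ck^2\min(1,h(j))^2}{1+|j|}.$$

By (12), $k^2\int_I|u|^2\le Ck\sqrt d\,(1+|j|)^3\rho(j)^{-3/2}$. The explicit form of $h$ gives $\rho(j)^{-3/2}\max_I\rho^{7/4}\le Ce^{-|j|/8}$. Summation over the intervals proves (16).

The same bound holds for the stationary states $\chi$ of $H_{ad}$, with $\chi'$ in place of $\Pi$.

### B. An identity for the fidelity

We now integrate by parts in time, as in Kato's adiabatic theorem, and control the remainder by local smoothness [15].

Let $\psi(y,t)$ be the exact packet and $\chi(y,t)$ the adiabatic one. Assume first that their energies lie in a window $k_0/2\le k\le k_0$. Within the window, $k$ and $d$ vary by at most a factor of two. With $\psi_1=i\partial_t\psi$ and $\chi_1=i\partial_t\chi$, the equations of motion are

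$$\Pi'=W\sigma_3\psi-\psi_1+\tau J\Pi,\qquad\chi''=W\sigma_3\chi-\chi_1 .$$

Define

$$\begin{gathered}B=\chi^\dagger J\Pi-\chi'^\dagger J\psi,\qquad X_0=\tfrac12(\chi^\dagger\sigma_1\Pi-\chi'^\dagger\sigma_1\psi),\\ X_l=\chi'^\dagger\sigma_l\Pi+\tfrac12(\chi_1^\dagger\sigma_l\psi+\chi^\dagger\sigma_l\psi_1),\qquad l=1,3.\end{gathered}$$

Using $\sigma_3\sigma_1=J$ and $\sigma_1J=-\sigma_3$, one finds by differentiation

$$(\chi^\dagger\Pi-\chi'^\dagger\psi)'=\tau B-i\partial_t(\chi^\dagger\psi),\qquad X_1'=WB-\tau X_3+i\partial_tX_0 .$$

Put $\lambda=\tau/W$, which vanishes at both ends of the half line. Eliminating $B$ and integrating over $y$, we obtain the exact relation

$$i\frac{d}{dt}\Big(F+\int\lambda X_0\,dy\Big)=\int(\lambda\tau X_3-\lambda'X_1)\,dy .\tag{17}$$

The coefficients satisfy $|\lambda|+|\lambda'|\le C\delta^{-1}\rho^{15/16}$.

To bound the correction to $F$, multiply the identity

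$$(\psi^\dagger\Pi)'=|\Pi|^2+\psi^\dagger(W\sigma_3\psi-\psi_1)$$

by $\rho$ and integrate. Since $\rho W\le Ck^2$, $\|\psi_1\|\le Ck^2$ and $|\rho'|\le C\rho^{1/2}$, this gives $\|\rho^{1/2}\Pi\|\le Ck$. The same holds for $\chi'$. Hence $|\int\lambda X_0\,dy|\le Ck/\delta\le C/d$ at every time.

For the right side of (17) we expand in the stationary states,

$$\psi=(4\pi)^{-1/2}\sum_\pm\int c_\pm(\epsilon)\,\psi_{\pm,\epsilon}(y)\,e^{-i\epsilon t}\,d\epsilon,\qquad\sum_\pm\int|c_\pm|^2d\epsilon=1 .$$

The packet $\chi$ has the same coefficients. By Plancherel's theorem in $t$, the left side of (16), evaluated on either packet and integrated over all times, is at most $Ck\sqrt d$. The same is true for $\psi_1/k_0^2$ and $\chi_1/k_0^2$.

The form $X_1$ pairs upper with lower components, and $\rho^{15/16}$ is the geometric mean of $\rho^{7/4}$ and $\rho^{1/8}$. The coefficient of $X_3$ is at most $C\delta^{-1}\rho^{7/4}$. The Cauchy–Schwarz inequality therefore gives

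$$\iint\big(|\lambda\tau X_3|+|\lambda'X_1|\big)\,dy\,dt\le\frac{Ck\sqrt d}{\delta}\le\frac{C}{\sqrt d}.$$

Since $F(-\infty)=1$, we have $\|\psi-\chi\|^2\le2|1-F|\le Cd^{-1/2}$ for all $t$.

A general packet is a sum over the windows $2^{-l-1}v_0<v\le2^{-l}v_0$, with $l=0,1,\dots$. In window $l$ we have $d\ge2^{l-1}/\mathcal A$. The triangle inequality gives $\|\psi-\chi\|\le C\mathcal A^{1/4}\sum_l2^{-l/4}$, which proves Result 1.

Finally, take a narrow energy distribution in one channel and let $t\to\infty$. Since $P$ is continuous in $E$, we obtain, with $v_0=v$,

$$P\le C\sqrt{\mathcal A}.\tag{18}$$

## VI. The transition probability

To prove the uniform statement (6), it suffices to show that every sequence of parameters with $N\to\infty$ has a subsequence along which $P-DP_0\to0$. We therefore pass to subsequences freely.

Suppose first that $\Delta/\kappa v\to\infty$. Since $\Delta<2mv^2$, we have $\Delta\gg v/a\gg1/(ma^2)$, so $N\sim G_0/\Delta$ and $\mathcal A\to0$. Then $D\to0$, and $P\to0$ by (18).

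Otherwise we may assume that $\Delta/\kappa v$ is bounded, and we use Case 2. The condition $\gamma=s$ reads

$$2ma^2G_0e^{-L/2}=L+mva\sqrt L .$$

It has a unique solution, and $L\sim2\ln N'$ with $N'=ma^2G_0/(1+mva)$. Since $N\le N'\le CN\sqrt{\ln N}$, we get $L\to\infty$ and $\kappa_*/\kappa\to1$, and $d$ is bounded.

We may replace $\kappa$ by $\kappa_*$ in $D$, because $0\le x\,\partial_x\ln\tanh x\le1$. The factor then becomes

$$D=1-\frac{\tanh^2\pi d}{\tanh^2\pi k}=\frac{\sinh\pi k_+\,\sinh\pi k_-}{\sinh^2\pi k\,\cosh^2\pi d}.\tag{19}$$

We may also assume that $d$ converges and that $k$ converges in $[0,\infty]$. After two preparations, we treat the three possible kinds of limit of $k$, in each parity sector separately.

### A. Decoupling inside the mode

Let $u_0,w_0$ be real regular solutions of the resonant equations

$$u_0''=(g-k^2)u_0,\qquad w_0''=-(g+k^2)w_0 .$$

Let $(u,w)$ be a real regular solution of (9), and suppose that all these solutions have bounded $\nu$. Write $[f_1,f_2]=f_1^Tf_2'-f_1'^Tf_2$ for the Wronskian. We claim that, for $Y_0\le Y\le L-1$,

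$$|[u_0,u](Y)|+|[w_0,w](Y)|\le C\mu e^{-Y/10},\qquad\mu=\delta/s+d^2.\tag{20}$$

Put $\omega=1+s/h$. We first show that

$$\int_Y^L\omega\,(u^2+w^2)\,dy\le Ce^{-Y/10}.\tag{21}$$

For the lower branch, (14) and (15) give $\omega w^2\le C\omega/q\le Ch^{-1/2}$. For the upper branch, consider first points where $W\le\epsilon/2$. There $h\le s$ and $\epsilon\ge cs^2$, so (11) gives $\omega u^2\le C/h$. On a unit interval that contains a point with $W>\epsilon/2$, we have $g\ge cs^2$ and $\omega\le C$. Then (12) gives

$$\int_I\omega u^2\le Cs(1+j)g(j)^{-3/4}\le C(1+j)e^{-j/8}.$$

This proves (21). It applies to $u_0,w_0$ as well, since they correspond to $d=0$.

Both Wronskians in (20) vanish at $L$, and

$$[u_0,u]'=u_0\big[(W-g-d^2)u+f_u\big],\qquad[w_0,w]'=w_0\big[(g-W-d^2)w+f_w\big].$$

Here $0\le W-g\le\delta^2/2g$ and $|\tau|+|\tau'|\le C\delta/g$. So all coefficients of $u$ and $w$ are at most $C\mu\omega$. By (10), (14) and (15), $|\tau|(|u'|+|w'|)\le C\mu\,\omega^{1/2}h^{-1/4}$. Equation (20) now follows from (21) and the Cauchy–Schwarz inequality.

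### B. Matching to the free waves

For a real solution with bare components $\Psi_\pm$, define

$$b_\pm=\lim_{y\to-\infty}e^{-ik_\pm y}(\Psi_\pm'+ik_\pm\Psi_\pm).$$

The flux-normalized incoming amplitude is $b_\pm/(2i\sqrt{k_\pm})$, and the outgoing one is its complex conjugate. Let $\Psi^1,\Psi^2$ be a basis of the real regular solutions. The combination $b_-^2\Psi^1-b_-^1\Psi^2$ has no incoming wave in the lower level, so

$$\mathcal P=\frac{4k_+}{k_-}\,\frac{\big[\mathrm{Im}(\bar b_-^1b_-^2)\big]^2}{|b_+^1b_-^2-b_-^1b_+^2|^2}.\tag{22}$$

Superscripts on $b$ label the basis solutions.

We have $b_\pm=[\Phi_\pm,\Psi]$, where the Jost solutions $\Phi_\pm$ satisfy

$$\Phi_\pm(y)=e^{-ik_\pm y}e_\pm+\int_{-\infty}^y\Sigma(y-y')g(y')\sigma_1\Phi_\pm(y')\,dy'.\tag{23}$$

Here $e_\pm$ are the bare basis vectors and $\Sigma(y)=\mathrm{diag}(k_+^{-1}\sin k_+y,\;k_-^{-1}\sin k_-y)$. Note that $h\le e^y$ and $h\to e^y$. For bounded $k$, iteration of (23) therefore shows that $\Phi_\pm$ and $\Phi_\pm'$ converge at each fixed $y$ along our sequence. This remains true if $k_+\to0$.

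### C. Fast atoms

Let $k\to\infty$. The atom may still be reflected, since $E/G_0$ is unrestricted. The amplitudes

$$c_\pm(y)=\tfrac12e^{-ik_\pm y}\big(k_\pm^{1/2}\Psi_\pm-ik_\pm^{-1/2}\Psi_\pm'\big)$$

of a real solution obey exactly

$$ic_\pm'=\frac{g}{2\sqrt{k_+k_-}}\big(e^{\pm2idy}c_\mp+e^{-2iky}\bar c_\mp\big).$$

Normalize $c(-\infty)$ and fix $Y$. On $y\le Y$, Gronwall's inequality gives $|c|\le C_Y$ and $|c'|\le C_Ye^y$. One integration by parts shows that the last term contributes $O(1/k)$ to the integrated equation. A second use of Gronwall's inequality shows that $\mathbf a=e^{-idy\sigma_3}c$ converges locally uniformly to a solution of Demkov's equation [3],

$$i\mathbf a'=(d\sigma_3+\xi\sigma_1)\mathbf a,\qquad\xi=e^y/2 .$$

Here $d$ denotes the limiting value.

In terms of modified Bessel functions, put

$$\mathbf K(\zeta)=\sqrt{\zeta/\pi}\,\big(K_{1/2+id}(\zeta),K_{1/2-id}(\zeta)\big)^T .$$

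The Bessel recurrences show that $\mathbf a^u=\mathbf K(i\xi)$ and $\mathbf a^w=\sigma_3\mathbf K(-i\xi)$ are solutions. For $\xi\to\infty$ they behave as $e^{-i\xi}(1,1)^T/\sqrt2$ and $e^{i\xi}(1,-1)^T/\sqrt2$. By the small argument expansion, their incoming amplitudes are

$$c^u_\pm=\frac{4^{\pm id}\Gamma(\frac12\pm id)}{\sqrt{2\pi}}\,e^{\pm\pi d/2},\qquad c^w_\pm=\pm\frac{4^{\pm id}\Gamma(\frac12\pm id)}{\sqrt{2\pi}}\,e^{\mp\pi d/2}.\tag{24}$$

Normalize $u_0$ and $w_0$ to behave as $2k^{-1/2}\cos(ky+\eta_{u,w})$ at $-\infty$, and let the phases converge modulo $2\pi$. Their amplitudes then tend to $e^{i\eta_u-i\xi}$ and $e^{i\eta_w+i\xi}$. Two real scalar waves with amplitudes $\alpha_0$ and $\alpha$ have the limiting Wronskian $-4\,\mathrm{Im}(\bar\alpha_0\alpha)$.

Let $C_u\mathbf a^u+C_w\mathbf a^w$ be a limit of regular solutions. In (20) we pass to the limit at fixed $Y$ and then let $Y\to\infty$, where $\theta\to\pi/4$. This shows that $e^{-i\eta_u}C_u$ and $e^{-i\eta_w}C_w$ are real.

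The incoming amplitudes of the real regular solutions form a real plane in $\mathbb C^2$, which we may assume to converge. Its limit must therefore be spanned by $e^{i\eta_u}c^u$ and $e^{i\eta_w}c^w$. Equations (22) and (24) give

$$\mathcal P\to\frac{\sin^2(\eta_u-\eta_w)}{\cosh^2\pi d}.$$

The numerator is the limit of the resonant probability, and $D\to1/\cosh^2\pi d$. This proves (6) in this case.

### D. Ultracold atoms

Let $k$ have a finite positive limit, and let $\Theta$ converge modulo $4\pi$. After a shift of $y$ by $\ln s$, the limiting equations are

$$\Psi_\pm''+k_\pm^2\Psi_\pm=e^y\Psi_\mp .\tag{25}$$

This is the exponential model of Refs. [10,11]. We need its decaying solution, the Meijer function

$$\mathcal G_\pm=\int\frac{d\zeta}{2\pi i}\,\Gamma\big(\zeta+\tfrac{ik_\pm}2\big)\Gamma\big(\zeta-\tfrac{ik_\pm}2\big)\Gamma\big(\zeta+\tfrac{1+ik_\mp}2\big)\Gamma\big(\zeta+\tfrac{1-ik_\mp}2\big)\Big(\frac{e^{2y}}{16}\Big)^{-\zeta},$$

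where the contour is a vertical line with $\mathrm{Re}\,\zeta>0$. A shift of $\zeta$ by $1/2$ verifies (25), and the solution extends to an entire function of $y$. The standard expansion of $G^{4,0}_{0,4}$ [16] gives

$$\mathcal G_\pm=2\pi^{3/2}e^{-y/4}\exp(-2e^{y/2})\big[1+O(e^{-y/2})\big]$$

for $\mathrm{Re}\,y\to\infty$, uniformly in $|\mathrm{Im}\,y|\le3\pi/2$. Inside this strip the expansion may be differentiated.

Further real solutions are

$$\mathcal F_\phi=\mathrm{Re}\big[e^{i\phi}\sigma_3\mathcal G(y+i\pi)\big]\simeq2\pi^{3/2}e^{-y/4}\cos\big(2e^{y/2}+\tfrac\pi4-\phi\big)\,(1,-1)^T .\tag{26}$$

The pole at $\zeta=-ik_\pm/2$ gives the coefficients $b^1_\pm$ of $\mathcal G$, and the shift by $i\pi$ then gives the coefficients $b^2_\pm$ of $\mathcal F_\phi$:

$$|b_\pm^1|^2=\frac{4\pi^3k_\pm}{\sinh\pi k_\pm\cosh\pi d\cosh\pi k},\qquad b_\pm^2=\pm b_\pm^1\cosh(\pi k_\pm-i\phi).\tag{27}$$

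These formulas extend continuously to $k_+=0$.

We now determine which solutions of (25) the Gaussian mode selects. Let the planes of Cauchy data of the real regular solutions at $Y_0$ converge, and let $\mathcal R$ be the corresponding plane of solutions of (25). The Wronskian is a nondegenerate antisymmetric form on the four-dimensional solution space, and it vanishes on $\mathcal R$. Thus $\mathcal R$ is its own complement with respect to this form.

By (12), (14) and (15), the elements of $\mathcal R$ and their derivatives are $O(e^{y/4})$ for $y\to\infty$. Their Wronskians with $\mathcal G$ therefore vanish, so $\mathcal G\in\mathcal R$. Moreover, $\mathcal R$ lies in the complement of $\mathcal G$, which is spanned by $\mathcal G$, $\mathcal F_0$ and $\mathcal F_{\pi/2}$. Hence $\mathcal R$ is spanned by $\mathcal G$ and one $\mathcal F_\phi$.

To find $\phi$, take $\hat w=g^{-1/4}\cos\int_y^L\sqrt g$ in the even sector, and the corresponding sine in the odd sector. This function satisfies the boundary condition, and $\hat w''+g\hat w=O(1)\hat w$. Since $k$ is bounded, (9) and (15) give $[\hat w,w]'=O(h^{-1/2})$. Hence $[\hat w,w](Y)=O(e^{-Y/4})$.

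We have $\int_{-\infty}^L\sqrt g\,dy=\Theta/2$, so in the shifted variable the phase of $\hat w$ tends to $\Theta/2-2e^{y/2}$. We pass to the limit, let $Y\to\infty$ and compare with (26). The result is $\phi=\Theta/2\pm\pi/4$ modulo $\pi$, with the upper sign in the even sector.

Inserting (27) in (22), whose denominator has a nonzero limit, we obtain

$$\mathcal P\to\frac{\sinh\pi k_+\sinh\pi k_-}{\cosh^2\pi d}\;\frac{\sin^2\phi}{\sinh^2\pi k+\cos^2\phi}.\tag{28}$$

The phase $\phi$ does not depend on $d$. By (19), the right side is therefore $D$ times its value at $d=0$, which proves (6) in this case. Averaging over the two parities, for which $\cos2\phi=\mp\sin\Theta$, gives (7).

### E. The zero energy limit

Let $k\to0$. The resonances of the lower well become arbitrarily narrow, so here the size of the errors matters.

Give $u_0$ and $w_0$ unit Cauchy data at $Y_0$. Since $\mu=O(k^2)$ and $\theta(Y_0)=\pi/4+O(k^2)$, Eq. (20) at $Y=Y_0$ provides a regular basis whose Cauchy data agree with those of $u_0(1,1)^T$ and $w_0(1,-1)^T$ up to $O(k^2)$.

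Continue the data of $u_0$ and $w_0$ to the left with the zero energy equations $f''=gf$ and $f''=-gf$, respectively. Call the asymptotes $\alpha_u+\beta_uy$ and $\alpha_w+\beta_wy$. In (23) we insert $\Sigma(y)=y+O(k^2y^3)$ and $e^{-ik_\pm y}=1-ik_\pm y+O(k^2y^2)$. This gives

$$b_\pm^1=\beta_u+ik_\pm\alpha_u+O(k^2),\qquad b_\pm^2=\pm(\beta_w+ik_\pm\alpha_w)+O(k^2).$$

The maps from Cauchy data to $(\alpha,\beta)$ are bounded and have unit determinant. Hence $Z=|\beta_w+ik\alpha_w|\ge ck$.

We also need $|\beta_u|\ge c$. On $[Y_0,L]$ we have $g>k^2$, so $u_0u_0'$ increases to its value zero at $L$. We may thus take $u_0\ge0\ge u_0'$ at $Y_0$. The continued solution is convex and grows to the left, so

$$|\beta_u|\ge|u_0'(Y_0)|+u_0(Y_0)\int_{-\infty}^{Y_0}g\,dy\ge c.$$

It follows that

$$\begin{aligned}b_+^1b_-^2-b_-^1b_+^2&=-2\beta_u(\beta_w+ik\alpha_w)+O(kZ),\\ \mathrm{Im}(\bar b_-^1b_-^2)&=-k_-\beta_u\alpha_w+O(kZ).\end{aligned}$$

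Equation (22) now gives, also at the centers of the resonances,

$$\mathcal P=\frac{k_+k_-\alpha_w^2}{\beta_w^2+k^2\alpha_w^2}+O(k).$$

The resonant probability is the same expression with $k_+k_-$ replaced by $k^2$. Since $D=k_+k_-/k^2+o(1)$ by (19), the proof of Result 2 is complete.

## VII. Relation to the semiclassical criterion

At special couplings $P$ may be small by interference, as for a resonant $2\pi$ pulse. To separate this from adiabaticity, let $P_{\max}$ be the maximum of $P$ as the peak coupling ranges over $[G_0,2G_0]$. We claim that, as $N\to\infty$,

$$\tfrac12D-o(1)\le P_{\max}\le D+o(1).\tag{29}$$

The factor $D$ changes by $o(1)$ over this range, so the upper bound follows from (6). For the lower bound it suffices to find a coupling with $P_0\ge1/2$.

The even sector gives $P_0\ge\frac12\sin^2(\eta_u-\eta_w)$, where $\eta_u,\eta_w$ are the phase shifts of the potentials $\pm G$. These depend continuously on the coupling, and by Sturm comparison they move in opposite directions. On $-a/2\le x\le0$, the initial well has depth at most $G_0$ and the doubled well has depth at least $3G_0/2$. Elsewhere the doubled well is also the deeper one. The number of zeros of $w_0$ on any long interval $(x,0)$ therefore grows by at least

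$$\frac a{2\pi}\Big(\sqrt{m^2v^2+3mG_0}-\sqrt{m^2v^2+2mG_0}\Big)-C\ \ge\ c\sqrt N-C .$$

For large $N$ the difference $\eta_u-\eta_w$ thus changes by more than $\pi$. At some coupling it equals $\pi/2$ modulo $\pi$, which proves (29).

Hence *at strong coupling, $P_{\max}\to0$ if and only if $D\to0$*. To interpret this condition, write

$$D=\frac{(1-e^{-2\pi p_+/\kappa})(1-e^{-2\pi p_-/\kappa})}{(1-e^{-2\pi mv/\kappa})^2}\,\mathrm{sech}^2\frac{\pi\Delta}{2\kappa v}.\tag{30}$$

By concavity of $1-e^{-x}$, the fraction lies between $p_+/mv$ and $1$. There are three consequences.

*i)* Away from the upper threshold, say for $E\ge\Delta$, the fraction exceeds $2/3$. The necessary and sufficient condition is then

$$\Delta\gg\frac va\sqrt{2\ln N}.\tag{31}$$

When it holds, Result 1 gives adiabatic following at all times. It is compatible with $\Delta/G_0\to0$, which establishes the small detuning regime of Ref. [1]. In the scaling of Case 1, the local parameter of that paper is $\frac12\mathcal A\,h'(1+h^2)^{-3/2}$, with $v_0=v$. Its peak value is asymptotically $\mathcal A/3\sqrt3$, so the peaks in the wings decide the outcome. Condition (31) has the form known for classical trajectories [5,6]. Here it is proved, in both directions, for quantized motion, including atoms that are reflected from the upper potential.

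*ii)* Neither $\Delta\to0$ nor $G_0\to\infty$ is an adiabatic limit for an atom that arrives from far away. In the first limit, (22) and (23) give $P\to P_0$. In the second, with all other parameters fixed, $\kappa\to\infty$ and (29) gives

$$\limsup_{G_0\to\infty}P\ge\frac{p_+p_-}{2(mv)^2}>0$$

for every detuning. This agrees with the observation in Ref. [1] that the local parameter vanishes at fixed $x$, because the transitions occur near $|x|=a\sqrt{2\ln N}$. For a complete passage, however, $D$ increases with the coupling.

*iii)* The last factor in (30) is the Rosen–Zener envelope [2], with the rate set by the logarithmic slope $\kappa$ of the mode in its wings. The fraction in front is a quantum correction that is absent for a prescribed trajectory. It suppresses transitions when $p_+\ll\min(\kappa,mv)$, even if (31) fails.

## VIII. Conclusion

For a Gaussian cavity mode with quantized atomic motion, we have replaced the approximate small detuning criterion by an error bound that holds for all times. We have also determined the transition probability at strong coupling. The whole effect of the detuning is contained in the factor $D$ of Eq. (6), uniformly from zero energy resonances to motion far above the barrier. The vanishing of this factor is necessary and sufficient for transitions to be suppressed in a way that is stable under changes of the coupling.

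The exponent in (4) is not claimed to be optimal, and the constant has not been evaluated. The proof of (6) gives no rate of convergence. The wings of the mode become exponential only as $\ln N$ grows, so the convergence may be slow. Cavity losses and spontaneous emission are not included in the model.
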